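\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\cS{\mathcal{S}}
\def\e{\operatorname{e}}
\def\HH{\operatorname{H}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\mathbf{R}\!\operatorname{Hom}}
\def\ltensor{\otimes^{\mathbf{L}}}
\def\cx{\operatorname{cx}}
\def\curv{\operatorname{curv}}
\def\rank{\operatorname{rank}}

\begin{document}
\title{Totally reflexive modules with extremal Poincar\'e series}
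\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen-Macaulay non-Gorenstein local ring. We prove that a totally reflexive module with minimal multiplicity has, in every homological degree, the largest ratio of Betti number to multiplicity among all totally reflexive $R$-modules. This sharpens an inequality of Gheibi and Takahashi. Their formula for the Poincar\'e series of the residue field turns out to be the equality case of an inequality that holds for every totally reflexive module. We give a sharp improvement of both bounds for modules without minimal multiplicity, and prove versions over arbitrary local rings. As an application, Yoshino's theorem on constant Betti numbers is extended to a class of rings of unbounded Loewy length.
\end{abstract}

\maketitle

\section{Introduction}

Totally reflexive modules, which go back to Auslander and Bridger \cite{ABr}, play over an arbitrary local ring $(R,\m,k)$ the role that maximal Cohen-Macaulay modules play over a Gorenstein one. When $R$ is not Gorenstein, their resolutions can be very restricted. Yoshino \cite{Y} showed that over a non-Gorenstein local $k$-algebra with $\m^3=0$, a totally reflexive module without free summands has constant Betti numbers; see also \cite{CV}. Such a module is killed by $\m^2$, and Gerko \cite{Ger} computed the Bass series of any Artinian local ring having a non-zero totally reflexive module killed by $\m^2$. Gheibi and Takahashi \cite[Theorem 1.1]{GT} then obtained the following. We write $\nu$ for the minimal number of generators, $\ell$ for length, $(-)^*$ for $\Hom_R(-,R)$, and $\preccurlyeq$ for coefficientwise inequality.

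\begin{thm*}[Gheibi--Takahashi]
Suppose that $(R,\m,k)$ is Cohen-Macaulay of dimension $d$ and type $r\ge2$, that $\q$ is a parameter ideal, and that $M\neq0$ is totally reflexive with $\m^2M\subseteq\q M$. Then
\begin{enumerate}[\rm(1)]
\item $(1+t)^dP^R_M(t)=\nu(M)(1-rt)P^R_k(t)$;
\item every totally reflexive module $N$ satisfies
$$
\frac{P^R_N(t)}{1-rt}\preccurlyeq\frac{C\cdot P^R_M(t)}{1-rt}\quad\text{with}\quad C=\frac{r\,\ell(N/\q N)-\ell(N^*/\q N^*)}{(r^2-1)\nu(M)}.
$$
\end{enumerate}
\end{thm*}

Multiplication by $1-rt$ does not preserve inequalities, so (2) compares only weighted partial sums of Betti numbers. Even when the Betti numbers of $M$ are bounded, it allows those of $N$ to grow exponentially. Moreover, the theorem says nothing about rings over which no such $M$ exists.

\begin{ques*}
Can the denominators in (2) be cancelled, and what is the best constant? What remains true if the existence of $M$ is not assumed?
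\end{ques*}

Our main result answers both questions. A non-zero Cohen-Macaulay module $N$ of dimension $n$ has \emph{minimal multiplicity} if its multiplicity $\e(N)$ equals $\nu(\m N)-(n-1)\nu(N)$. For $n=0$ this means $\m^2N=0$. The module $M$ above has minimal multiplicity; see Lemma \ref{minmult}. We denote the exponential growth rate of the Bass numbers of $R$ by
$$
\rho_R=\limsup_{i\to\infty}\sqrt[i]{\mu^i_R(R)}.
$$

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d$ and type $r\ge2$, and put $\rho=\rho_R$. Let $N$ be any non-zero totally reflexive $R$-module.
\begin{enumerate}[\rm(1)]
\item There is an inequality
$$
\frac{P^R_N(t)}{1-\rho t}\preccurlyeq\frac{\e(N)}{1+\rho}\cdot\frac{P^R_k(t)}{(1+t)^d}.
$$
Equality holds if and only if $N$ has minimal multiplicity, and in that case $\rho=r$ and $\e(N)=(r+1)\nu(N)$.
\item If $M$ is a totally reflexive $R$-module with minimal multiplicity, then
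$$
P^R_N(t)\preccurlyeq\frac{\e(N)}{\e(M)}\,P^R_M(t).
$$
Equality holds if and only if $N$ has minimal multiplicity.
\item If $N$ does not have minimal multiplicity, then both inequalities hold with $\e(N)-1$ in place of $\e(N)$.
\end{enumerate}
\end{thm}

The equality case of (1) is the formula of Gheibi and Takahashi. The inequality in (2) also holds with their constant $C$; see Proposition \ref{constant}. For all $d\ge0$ and $r\ge2$, both inequalities in (3) can be equalities; see Example \ref{sharp}. One might hope to multiply (1) by $1-\rho t$ over every ring, which would remove $M$ from (2) altogether. Example \ref{fail} shows that this is false, whatever constant is used, and also that $\rho$ cannot be replaced by $r$ in (1).

The proof needs much less than total reflexivity. For a real number $\rho\ge1$, let $\cS_\rho(R)$ be the class of non-zero finitely generated $R$-modules $N$ for which there is a finitely generated $R$-module $Y$ such that
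$$
\limsup_{j\to\infty}\sqrt[j]{\ell(\Tor_j^R(N,Y))}<\rho=\limsup_{j\to\infty}\sqrt[j]{\beta^R_j(Y)}.
$$

\begin{thm}\label{general}
Let $(R,\m,k)$ be any local ring and let $N\in\cS_\rho(R)$ be a Cohen-Macaulay module. Put $c=\e(N)$ if $N$ has minimal multiplicity, and $c=\e(N)-1$ otherwise.
\begin{enumerate}[\rm(1)]
\item There is an inequality
$$
\frac{(1+t)^{\dim N}P^R_N(t)}{1-\rho t}\preccurlyeq\frac{c}{1+\rho}\,P^R_k(t),
$$
which is an equality if $N$ has minimal multiplicity.
\item If $M\in\cS_\rho(R)$ is Cohen-Macaulay with minimal multiplicity, then
$$
(1+t)^{\dim N}P^R_N(t)\preccurlyeq\frac{c}{\e(M)}\,(1+t)^{\dim M}P^R_M(t).
$$
\end{enumerate}
\end{thm}

After completion, this applies with $\rho=\rho_R$ to all Cohen-Macaulay modules of finite G-dimension over a non-Gorenstein ring. It also applies, with $\rho$ the curvature of $k$, to all Cohen-Macaulay modules whose curvature is smaller than that of $k$; see Remark \ref{class}.

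The termwise bound has the following consequences. The rings in Yoshino's theorem that have a non-free totally reflexive module satisfy the hypothesis of (2), but so do Artinian rings of arbitrarily large Loewy length; see Example \ref{sharp}.

\begin{thm}\label{app}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d$ and type $r\ge2$ which has a totally reflexive module $M$ with minimal multiplicity.
\begin{enumerate}[\rm(1)]
\item Every module $N$ of finite G-dimension satisfies $\cx_R(N)\le\cx_R(M)$ and $\curv_R(N)\le\curv_R(M)$.
\item If $\nu(\m)-d=r+1$, then
$$
P^R_k(t)=\frac{(1+t)^d}{(1-t)(1-rt)}\qquad\text{and}\qquad P^R_N(t)=\frac{\nu(N)}{1-t}
$$
for every totally reflexive module $N$ without non-zero free summands.
\end{enumerate}
\end{thm}

Let us relate this to other work. Vanishing of Tor against modules killed by $\m^2$ was studied by Huneke, \c{S}ega and Vraciu \cite{HSV}. The constant term of Theorem \ref{general}(1) gives $\e(N)\ge(1+\rho)\nu(N)$. When the Tor modules vanish eventually, or $Y=k$, this is due to Dey, Ghosh and Saha \cite[Theorem A]{DGS}; see also Puthenpurakal \cite{P}. We take from \cite{GT} the idea of tensoring $N$ with a syzygy of the canonical module and applying the bound $P^R_L(t)\preccurlyeq\ell(L)P^R_k(t)$. We also average over syzygies, a device used for a different purpose by Lyle \cite[Section 3]{L}.

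The main new point is that the error in the bound for $P^R_L(t)$ is a sum of shifted Hilbert series of left ideals of $\Ext_R(k,k)$. A totally reflexive module with minimal multiplicity forces every such ideal to grow by a factor of at least $r$ from each degree to the next. The error therefore stays non-negative after multiplication by $1-rt$. This is carried out in Section 3, and the three theorems are proved in Section 4.

\section{Preliminaries}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring, modules are finitely generated, and $(-)^\vee$ is the Matlis dual. Let $Z$ be a complex whose homology is bounded below and degreewise finitely generated. Its Betti numbers are $\beta^R_i(Z)=\dim_k\Tor_i^R(Z,k)=\dim_k\Ext^i_R(Z,k)$, and $P^R_Z(t)=\sum_i\beta^R_i(Z)t^i$. We drop $R$ and $t$ from the notation when they are clear. Tensoring minimal free resolutions gives
$$
P_{Z\ltensor_RZ'}=P_Z\,P_{Z'}.
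$$
For a module $N$, we write $\Omega^jN$ for the $j$th syzygy in its minimal free resolution, and $I^N=\sum_i\mu_R^i(N)t^i$ for its Bass series. Its \emph{curvature} is $\curv_R(N)=\limsup_i\sqrt[i]{\beta_i(N)}$. This number is finite, and it is at least $1$ when $N$ has infinite projective dimension \cite[4.2.3]{Av}. The \emph{complexity} $\cx_R(N)$ is the infimum of the integers $c\ge0$ with $\beta_i(N)=O(i^{c-1})$.

\begin{dfn}
A module $N$ is \emph{totally reflexive} if it is reflexive and $\Ext_R^i(N\oplus N^*,R)=0$ for all $i>0$. Equivalently, $N\cong\Coker(T_1\to T_0)$ for a complex $T$ of finitely generated free modules such that $T$ and $T^*$ are both exact. Such a $T$ is a \emph{complete resolution} of $N$. A module has \emph{finite G-dimension} if one of its syzygies is totally reflexive. We refer to \cite{C} for the basic properties.
\end{dfn}

\begin{rem}\label{red}
We shall use the following standard reductions.
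\begin{enumerate}[(1)]
\item Extension of scalars to the completion of $R[w]_{\m R[w]}$ preserves the hypotheses of our theorems and all the numerical invariants in them. So, in proving numerical statements, we may assume that $R$ is complete and $k$ is infinite.
\item Let $N\ne0$ be Cohen-Macaulay of dimension $n$, and let $\q$ be generated by a system of parameters of $N$. Then $P^R_{N/\q N}=(1+t)^nP^R_N$ and $\ell(N/\q N)\ge\e(N)$. If $k$ is infinite, one can choose $\q$ with $\ell(N/\q N)=\e(N)$; see \cite[Sections 4.6 and 4.7]{BH}. Since $\q N/\q\m N\cong(N/\m N)^n$, such a choice gives
$$
\ell(\m^2N/\q\m N)=\e(N)+(n-1)\nu(N)-\nu(\m N),
$$
as observed in \cite{GT}. Hence, for any residue field,
\begin{equation}\label{abh}
\e(N)\ge\nu(\m N)-(n-1)\nu(N).
\end{equation}
Moreover, if $N$ has minimal multiplicity and $\ell(N/\q N)=\e(N)$, then $\m^2N\subseteq\q N$.
\item Let $R$ be Cohen-Macaulay of dimension $d$, let $\q$ be a parameter ideal, and write a bar for reduction modulo $\q$. Then $\overline R$ has the same type as $R$, and $\rho_{\overline R}=\rho_R$. A non-zero totally reflexive module $N$ is maximal Cohen-Macaulay. Reducing a complete resolution shows that $\overline N$ is totally reflexive over $\overline R$ with dual $\overline{N^*}$, and one has $P^{\overline R}_{\overline N}=P^R_N$.

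If $k$ is infinite and $\q$ is a minimal reduction of $\m$, then $\ell(\overline N)=\e(N)$ for all such $N$. In this case $\q$ is generated by part of a minimal generating set of $\m$, so $P^{\overline R}_k=P^R_k/(1+t)^d$ by \cite[3.3.5]{Av}.
\end{enumerate}
\end{rem}

\begin{rem}\label{class}
Let $N$ be a non-zero module.
\begin{enumerate}[(1)]
\item If $N\in\cS_\rho(R)$ and $x\in\m$ is $N$-regular, then $N/xN\in\cS_\rho(R)$, by the long exact sequence of Tor.
\item If $\curv_R(N)<\curv_R(k)=\rho$, then $N\in\cS_\rho(R)$: take $Y=k$.
\item Suppose that $R$ is complete and not Gorenstein, and that $\Ext^i_R(N,R)=0$ for $i\gg0$. Then $N\in\cS_{\rho_R}(R)$. Indeed, let $D$ be a dualizing complex. The complex $\RHom_R(N\ltensor_RD,D)\simeq\RHom_R(N,R)$ has bounded homology, and by duality so does $N\ltensor_RD$. A high syzygy $Y$ in the minimal free resolution of $D$ therefore has $\Tor_j^R(N,Y)=0$ for $j\gg0$. The Betti numbers of $Y$ form a tail of the sequence of Bass numbers of $R$, so $\curv_R(Y)=\rho_R\ge1$.
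\end{enumerate}
\end{rem}

\section{Modules of finite length}

Let $U=\Ext_R(k,k)$ be the Yoneda algebra. Thus $U^i$ consists of the morphisms $k\to k[i]$ in the derived category, and $uv=u[j]\circ v$ for $v\in U^j$. For a graded left ideal $B$ of $U$, put $H_B=\sum_i(\dim_kB^i)t^i$.

\begin{dfn}
A real number $\sigma\ge0$ is \emph{admissible} if $(1-\sigma t)H_B\succcurlyeq0$ for every graded left ideal $B$ of $U$.
\end{dfn}

The number $0$ is always admissible. If $\sigma$ is admissible, then so is every number in $[0,\sigma]$, and taking $B=U$ gives $(1-\sigma t)P_k\succcurlyeq0$. The next lemma is our source of positive admissible numbers.

\begin{lem}\label{adm}
Let $M\neq0$ be a module with $\m^2M=0$, and put $a=\ell(\m M)$ and $b=\nu(M)$. Then $P_M\succcurlyeq(b-at)P_k$. If equality holds, then $a/b$ is admissible.
\end{lem}

\begin{proof}
Matlis duality gives an exact sequence $0\to k^b\to M^\vee\to k^a\to0$. Its class is a morphism $k^a\to k^b[1]$, that is, a $b\times a$ matrix $\Theta$ with entries in $U^1$. Up to sign, the connecting maps
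$$
\delta^i:(U^i)^{a}\longrightarrow(U^{i+1})^{b}
$$
in the long exact sequence of $\Ext_R(k,-)$ are given by left multiplication by $\Theta$. Since $\Ext^i_R(k,M^\vee)\cong\Tor_i^R(k,M)^\vee$, we get
\begin{align*}
\beta_i(M)&=\dim_k\Coker\delta^{i-1}+\dim_k\Ker\delta^i\\
&=b\beta_i(k)-a\beta_{i-1}(k)+\dim_k\Ker\delta^{i-1}+\dim_k\Ker\delta^i.
\end{align*}
This proves the inequality, and shows that equality forces every $\delta^i$ to be injective. If $B$ is a graded left ideal, then $\delta^i$ maps $(B^i)^a$ into $(B^{i+1})^b$. Injectivity then gives $a\dim_kB^i\le b\dim_kB^{i+1}$ for all $i$.
\end{proof}

\begin{lem}\label{error}
Let $Z$ be a complex whose total homology has finite length, and put $h_Z=\sum_j\ell(\HH_j(Z))t^j$. Then
$$
h_ZP_k-P_Z=(1+t)G,
$$
where $G$ is a finite sum of series $t^mH_B$, with $m\in\mathbb Z$ and $B$ a graded left ideal of $U$.
\end{lem}

\begin{proof}
We use induction on $\ell(\HH(Z))$, the case of length zero being trivial. Let $m$ be the least integer with $\HH_m(Z)\ne0$. A surjection $\HH_m(Z)\to k$ gives a morphism $\pi:Z\to k[m]$. Complete it to an exact triangle $Z'\to Z\xrightarrow{\pi}k[m]\to$. Then $h_{Z'}=h_Z-t^m$.

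The homogeneous elements $u\in U$ with $u[m]\circ\pi=0$ span a graded left ideal $B$. Applying $\Ext_R(-,k)$ to the triangle yields exact sequences
$$
0\to B^{i-m}\to U^{i-m}\to\Ext^i_R(Z,k)\to\Ext^i_R(Z',k)\to B^{i+1-m}\to0.
$$
Therefore $P_Z=P_{Z'}+t^mP_k-(1+t)t^{m-1}H_B$, and the induction hypothesis for $Z'$ finishes the proof.
\end{proof}

The factor $1+t$ in Lemma \ref{error} lets us replace the length of a module by the length of a cokernel.

\begin{prop}\label{coker}
Let $\sigma$ be admissible, $L$ a module of finite length, and $X$ an $n\times n$ matrix with entries in $\m$. Then
$$
n\,(1-\sigma t)P_L\preccurlyeq\ell(L^n/XL^n)\,(1-\sigma t)P_k.
$$
\end{prop}

\begin{proof}
Put $\lambda=\ell(L^n/XL^n)$, and let $Z=(R^n\xrightarrow{X}R^n)\otimes_RL$, placed in degrees $1$ and $0$. As the entries of $X$ lie in $\m$, we have $P_Z=n(1+t)P_L$. The kernel and cokernel of an endomorphism of $L^n$ have the same length, so $h_Z=\lambda(1+t)$. Cancelling $1+t$ in the equality of Lemma \ref{error} gives $\lambda P_k-nP_L=G$. Finally, $(1-\sigma t)G\succcurlyeq0$ because $\sigma$ is admissible.
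\end{proof}

\begin{lem}\label{xy}
Let $L$ be a module of finite length, $L'$ a submodule, and $L''=L/L'$. For all $x,y\in R$,
$$
\ell(L'/xL')+\ell(L''/yL'')\le\ell(L/xyL).
$$
\end{lem}

\begin{proof}
Put $V=\{v\in L\mid yv\in L'\}$. Then $L/V\cong yL''$ and $xyV\subseteq xL'$. Hence $\ell(xyL)\le\ell(xyV)+\ell(L/V)\le\ell(xL')+\ell(yL'')$. Subtract this from $\ell(L)=\ell(L')+\ell(L'')$.
\end{proof}

The two inequalities of Theorem \ref{main} will come from the cases $\sigma=0$ and $\sigma=\rho$ of the following result.

\begin{thm}\label{master}
Let $N\in\cS_\rho(R)$ have finite length, and let $\sigma\le\rho$ be admissible. For all $x,y\in\m$,
$$
\frac{1-\sigma t}{1-\rho t}\,P_N\preccurlyeq\frac{\ell(N/xyN)}{1+\rho}\,(1-\sigma t)P_k.
$$
\end{thm}

\begin{proof}
Each coefficient on either side is continuous in $\sigma$, so we may assume $\sigma<\rho$. Choose $Y$ as in the definition of $\cS_\rho(R)$, and set
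$$
\lambda=\ell(N/xyN),\qquad b_j=\beta_j(Y),\qquad\tau_j=\ell(\Tor^R_j(N,Y)).
$$
Fix a number $\gamma$ with $\max\{\sigma,\limsup_j\sqrt[j]{\tau_j}\}<\gamma<\rho$. Then $\sum_j\gamma^{-j}\tau_j$ converges, whereas $S_n=\sum_{j=0}^n\gamma^{-j}b_j$ tends to infinity.

Call a sequence $(E_j)_{j\ge0}$ of real power series \emph{negligible} if $\sum_j\gamma^{-j}E_j$ converges absolutely in each coefficient. This property is preserved by sums, by the shift $j\mapsto j+1$, and by multiplication by a fixed power series.

Put $L_j=N\otimes_R\Omega^jY$. There is an exact triangle
$$
Z_j\to N\ltensor_R\Omega^jY\to L_j\to
$$
in which $\HH_m(Z_j)\cong\Tor^R_{j+m}(N,Y)$ for $m\ge1$ and $\HH_m(Z_j)=0$ for $m\le0$. The spectral sequence $\Tor_p^R(\HH_m(Z_j),k)\Rightarrow\Tor^R_{p+m}(Z_j,k)$ gives
$$
\beta_i(Z_j)\le\sum_{m=1}^i\tau_{j+m}\,\beta_{i-m}(k).
$$
By the triangle, the $i$th coefficient of $P_NP_{\Omega^jY}-P_{L_j}$ has absolute value at most $\beta_i(Z_j)+\beta_{i-1}(Z_j)$. Thus the sequence $(P_NP_{\Omega^jY}-P_{L_j})_j$ is negligible.

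Next consider the exact sequence
$$
0\to\Tor^R_{j+1}(N,Y)\to L_{j+1}\to N^{b_j}\to L_j\to0.
$$
Lemma \ref{xy}, applied to the image of $L_{j+1}$ in $N^{b_j}$, shows that
$$
\ell(L_{j+1}/xL_{j+1})+\ell(L_j/yL_j)\le\lambda b_j+\tau_{j+1}.
$$
Apply Proposition \ref{coker} to $L_{j+1}$ with $X=(x)$ and to $L_j$ with $X=(y)$, and add the results. Writing $f_j=P_{\Omega^jY}+P_{\Omega^{j+1}Y}$, and using $(1-\sigma t)P_k\succcurlyeq0$, we obtain a negligible sequence $(E_j)$ such that
\begin{equation}\label{step}
(1-\sigma t)P_N\,f_j\preccurlyeq\lambda b_j(1-\sigma t)P_k+E_j\qquad\text{for all }j\ge0.
\end{equation}

We now average over $j$. Put $g_n=\sum_{j=0}^n\gamma^{-j}f_j$. Since $f_j-tf_{j+1}=b_j+b_{j+1}$, we have
\begin{align*}
(1-\gamma t)g_n&=\sum_{j=0}^n\gamma^{-j}(b_j+b_{j+1})+\gamma^{-n}tf_{n+1}-\gamma tf_0\\
&\succcurlyeq(1+\gamma)S_n-\gamma b_0-\gamma tf_0.
\end{align*}
The series $\frac{1-\sigma t}{1-\gamma t}P_N$ has non-negative coefficients, because $\sigma<\gamma$. Multiplying by it and using \eqref{step}, we get
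\begin{align*}
\bigl((1+\gamma)S_n-\gamma b_0-\gamma tf_0\bigr)\frac{1-\sigma t}{1-\gamma t}P_N
&\preccurlyeq(1-\sigma t)P_N\,g_n\\
&\preccurlyeq\lambda S_n(1-\sigma t)P_k+\sum_{j=0}^n\gamma^{-j}E_j.
\end{align*}
Divide by $S_n$ and let $n\to\infty$ in each coefficient. This yields
$$
(1+\gamma)\,\frac{1-\sigma t}{1-\gamma t}\,P_N\preccurlyeq\lambda(1-\sigma t)P_k.
$$
Letting $\gamma$ tend to $\rho$ completes the proof.
\end{proof}

\begin{cor}\label{short}
Let $M\in\cS_\rho(R)$ satisfy $\m^2M=0$.
\begin{enumerate}[\rm(1)]
\item One has $\ell(M)=(1+\rho)\nu(M)$ and $P_M=\nu(M)(1-\rho t)P_k$, and $\rho$ is admissible.
\item For every $N\in\cS_\rho(R)$ of finite length and all $x,y\in\m$,
$$
P_N\preccurlyeq\frac{\ell(N/xyN)}{\ell(M)}\,P_M.
$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $a=\ell(\m M)$ and $b=\nu(M)$, and choose $Y$ for $M$ as in the definition of $\cS_\rho(R)$. The exact sequences
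$$
\Tor^R_{j+1}(M,Y)\to\Tor^R_{j+1}(k,Y)^b\to\Tor^R_j(k,Y)^a\to\Tor^R_j(M,Y)
$$
bound $|b\beta_{j+1}(Y)-a\beta_j(Y)|$ by the sum of the lengths of the outer terms. So $(b-at)P_Y(t)$ has radius of convergence greater than $1/\rho$. The series $P_Y(t)$ has radius of convergence $1/\rho$, and hence has a singular point on the circle $|t|=1/\rho$. That point must be a zero of $b-at$. Thus $a=\rho b$, which is the first equality.

Lemma \ref{adm} now gives $P_M/(1-\rho t)\succcurlyeq bP_k$. Theorem \ref{master} with $\sigma=0$ gives the opposite inequality. Hence $P_M=(b-at)P_k$, and $\rho=a/b$ is admissible by Lemma \ref{adm}.

(2) Take $\sigma=\rho$ in Theorem \ref{master}, and use (1).
\end{proof}

\section{Modules with minimal multiplicity}

To pass to higher dimension we need one more lemma. Together with Remarks \ref{red}(1) and \ref{class}(3), it also shows that the module $M$ in the theorem of Gheibi and Takahashi has minimal multiplicity.

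\begin{lem}\label{minmult}
Let $N\in\cS_\rho(R)$ be Cohen-Macaulay, and let $\q$ be generated by a system of parameters of $N$. If $\m^2N\subseteq\q N$, then $N$ has minimal multiplicity.
\end{lem}

\begin{proof}
Put $n=\dim N$, $b=\nu(N)$ and $a=\ell(N/\q N)-b$. By Remark \ref{class}(1), Corollary \ref{short}(1) applies to $N/\q N$ and gives $(1+t)^nP_N=(b-at)P_k$. The coefficients of $t$ give $\beta_1(N)+nb=b\,\nu(\m)-a$. From the exact sequence $0\to\Omega N\to\m^{\oplus b}\to\m N\to0$ we then get
$$
\nu(\m N)\ge b\,\nu(\m)-\beta_1(N)=a+nb.
$$
Thus $\nu(\m N)-(n-1)b\ge\ell(N/\q N)\ge\e(N)$, and equality holds in \eqref{abh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $k$ is infinite. Choose $\q$ as in Remark \ref{red}(2), so that $\overline N=N/\q N$ has length $\e(N)$. Then $\overline N\in\cS_\rho(R)$ and $P^R_{\overline N}=(1+t)^{\dim N}P^R_N$. By Remark \ref{red}(2) and Lemma \ref{minmult}, $N$ has minimal multiplicity if and only if $\m^2\overline N=0$. If $\m^2\overline N\ne0$, then $xy\overline N\ne0$ for some $x,y\in\m$. In either case there are $x,y\in\m$ with $\ell(\overline N/xy\overline N)\le c$.

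Now (1) follows from Theorem \ref{master} with $\sigma=0$ and from Corollary \ref{short}(1). For (2), reduce $M$ in the same way, modulo a system of parameters of its own, and apply Corollary \ref{short}(2).
\end{proof}

The next lemma is essentially due to Gerko \cite[Propositions 5.1 and 5.2]{Ger}; we include the short argument.

\begin{lem}\label{type}
Let $R$ be Artinian of type $r\ge2$, and let $M\ne0$ be totally reflexive with $\m^2M=0$. Then $\rho_R=r$, $\nu(M^*)=\nu(M)$, $\ell(M^*)=\ell(M)=(r+1)\nu(M)$, and $P_{M^*}=P_M$.
\end{lem}

\begin{proof}
Put $\rho=\rho_R$. By Remark \ref{class}(3), Corollary \ref{short}(1) applies to $M$ and to $M^*$. As $R$ is not Gorenstein, $k$ is not a direct summand of $M$. So the socle of $M$ is $\m M$, which has length $\rho\,\nu(M)$. The socle is also isomorphic to $\Hom_R(k,M^{**})\cong\Hom_R(M^*/\m M^*,R)$. Hence $\rho\,\nu(M)=r\,\nu(M^*)$, and by symmetry $\rho\,\nu(M^*)=r\,\nu(M)$. It follows that $\rho=r$ and $\nu(M^*)=\nu(M)$. Corollary \ref{short}(1) gives the rest.
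\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $R$ is complete and $k$ is infinite. Let $\q$ be a minimal reduction of $\m$, and use the notation of Remark \ref{red}(3). By Remark \ref{class}(3), we have $N\in\cS_\rho(R)$ and $\overline N\in\cS_\rho(\overline R)$. By Remark \ref{red}(2) and Lemma \ref{minmult}, $N$ has minimal multiplicity if and only if $\m^2\overline N=0$. The same applies to $M$ in (2).

We apply Theorem \ref{master} with $\sigma=0$ over the ring $\overline R$. For all $x,y\in\m$ it gives
$$
\frac{P^R_N}{1-\rho t}\preccurlyeq\frac{\ell(\overline N/xy\overline N)}{1+\rho}\cdot\frac{P^R_k}{(1+t)^d}.
$$
In the situation of (2), Corollary \ref{short}(2) over $\overline R$ gives
$$
P^R_N\preccurlyeq\frac{\ell(\overline N/xy\overline N)}{\e(M)}\,P^R_M.
$$
As $\ell(\overline N)=\e(N)$, the inequalities in (1) and (2) follow.

Suppose that $N$ does not have minimal multiplicity. Then we can choose $x,y$ with $xy\overline N\neq0$. This proves (3), and shows that the inequalities in (1) and (2) are already strict in degree zero.

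If $N$ has minimal multiplicity, then Corollary \ref{short}(1) and Lemma \ref{type} give $\rho=r$, $\e(N)=(r+1)\nu(N)$ and equality in (1). Equality in (1) for both $N$ and $M$ gives equality in (2).
\end{proof}

We next cancel the denominators in the inequality of Gheibi and Takahashi with their own constant. The constant can in fact be made symmetric in $N$ and $N^*$.

\begin{prop}\label{constant}
Let $R$ be Cohen-Macaulay of type $r\ge2$, let $\q$ be a parameter ideal, and let $M\ne0$ be totally reflexive with $\m^2M\subseteq\q M$. For a totally reflexive module $N$, put $l=\ell(N/\q N)$ and $l^*=\ell(N^*/\q N^*)$. Then
$$
P_N\preccurlyeq\frac{\min\{rl-l^*,\ rl^*-l\}}{(r^2-1)\nu(M)}\,P_M.
$$
\end{prop}

\begin{proof}
By Remark \ref{red}(3) we may assume that $R$ is Artinian and $\q=0$. Put $\omega=R^\vee$, and let $W$ be either $\Omega\omega$ or $(\Omega\omega)^\vee$. There are exact sequences
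$$
0\to\Omega\omega\to R^r\to\omega\to0,\qquad0\to R\to\omega^r\to(\Omega\omega)^\vee\to0.
$$
For any complete resolution $T$, the complexes $T$ and $T\otimes_R\omega\cong(T^*)^\vee$ are exact, and hence so is $T\otimes_RW$. Thus $\Tor^R_{>0}(N,\omega)=0=\Tor^R_{>0}(N,W)$. Since $N\otimes_R\omega\cong(N^*)^\vee$, the length of $N\otimes_RW$ is $rl-l^*$ in the first case and $rl^*-l$ in the second. The same applies to $M$, so Lemma \ref{type} gives $\ell(M\otimes_RW)=(r^2-1)\nu(M)$ in both cases.

We claim that $\m$ kills $M\otimes_RW$. As in \cite{GT}, the module $M\otimes_R\Omega\omega$ embeds in $\m M^r$, which settles the first case. In the second case $M\otimes_RW$ is the Matlis dual of $\Hom_R(M,\Omega\omega)$. If $T$ is a complete resolution of $M$, then the exactness of $T^*\otimes_R\Omega\omega$ gives $\Hom_R(M,\Omega\omega)\cong M^*\otimes_R\Omega\omega$. This is killed by $\m$, by the first case applied to $M^*$.

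Therefore $P_MP_W=(r^2-1)\nu(M)P_k$. Using $P_M=\nu(M)(1-rt)P_k$, we record that
\begin{equation}\label{W}
M\otimes_RW\cong k^{(r^2-1)\nu(M)},\qquad(1-rt)P_{N\otimes_RW}=(r^2-1)P_N.
\end{equation}
The number $r$ is admissible by Corollary \ref{short}(1) and Lemma \ref{type}. Proposition \ref{coker} with $L=N\otimes_RW$ and $X=(0)$ now yields
$$
(r^2-1)P_N\preccurlyeq\ell(N\otimes_RW)(1-rt)P_k=\frac{\ell(N\otimes_RW)}{\nu(M)}\,P_M,
$$
as required.
\end{proof}

It follows that modules with minimal multiplicity are extremal for Bass numbers too.

\begin{cor}
In the situation of Theorem \ref{main}(2), one has $I^N\preccurlyeq\dfrac{\e(N)}{\e(M)}\,I^M$.
\end{cor}

\begin{proof}
We may assume that $k$ is infinite, and take for $\q$ a minimal reduction of $\m$. The minimum in Proposition \ref{constant} is at most $(r-1)\min\{l,l^*\}\le(r-1)\e(N)$, and it is unchanged when $N$ is replaced by $N^*$. By Lemma \ref{type} over $R/\q$, we get $P_{N^*}\preccurlyeq\frac{\e(N)}{\e(M)}P_{M^*}$. From $N\simeq\RHom_R(N^*,R)$ we have $I^N=P_{N^*}I^R$, and likewise for $M$. Multiplying by $I^R$ finishes the proof.
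\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
(1) Some syzygy of $N$ is totally reflexive. If it is non-zero, apply Theorem \ref{main}(2) to it.

(2) We first show that every totally reflexive module $N$ satisfies $\beta_1(N)\le\beta_0(N)$. By Remark \ref{red}, we may assume for this purpose that $R$ is Artinian, $\nu(\m)=r+1$ and $\m^2M=0$. Then $(1-rt)P_k=1+t+\cdots$. Put $b=\nu(M)$. Since $P_M=b(1-rt)P_k$, the module $M$ is presented by a $b\times b$ matrix $X$ with entries in $\m$. Let $L=N\otimes_R\Omega\omega$. By \eqref{W},
$$
L^b/XL^b\cong M\otimes_R\Omega\omega\otimes_RN\cong k^{(r^2-1)b\,\nu(N)}.
$$
Proposition \ref{coker} with $\sigma=r$, together with \eqref{W}, gives $P_N\preccurlyeq\nu(N)(1-rt)P_k$. Comparing the coefficients of $t$ proves the claim.

Return to the original ring, and let $N$ be totally reflexive without non-zero free summands. Splice a minimal free resolution of $N$ with the dual of a minimal free resolution of $N^*$. This gives a complete resolution $T$ all of whose differentials have entries in $\m$. The cokernels of the differentials of $T$ are totally reflexive, so the claim gives $\rank T_{i+1}\le\rank T_i$ for all $i$. The claim applied to $T^*$ gives the reverse inequalities. Hence $P_N=\nu(N)/(1-t)$.

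Finally, $M$ has no non-zero free summand. Otherwise $R$ would have minimal multiplicity, since both sides of \eqref{abh} are additive on direct sums of maximal Cohen-Macaulay modules. Theorem \ref{main}(1) for the module $R$ would then give $P_k=(1+t)^d/(1-rt)$, whence $\nu(\m)-d=r$, a contradiction. Thus $P_M=\nu(M)/(1-t)$, and Theorem \ref{main}(1) for $M$ gives the formula for $P_k$.
\end{proof}

Our first example shows that Theorem \ref{main}(3) is sharp.

\begin{ex}\label{sharp}
Fix $r\ge2$, and let $A=k[[s^{r+1},s^{r+2},\dots,s^{2r+1}]]$. This is a one-dimensional domain of type $r$. For $n\ge2r+3$, the ring $R=A/(s^n)$ is Artinian of type $r$ and embedding dimension $r+1$. If $r+1\le i\le n-r-1$, then $N_i=A/(s^i)$ has length $i$, and it has the complete resolution
$$
\cdots\to R\xrightarrow{s^i}R\xrightarrow{s^{n-i}}R\xrightarrow{s^i}R\to\cdots.
$$
So $N_i$ is totally reflexive over $R$, with Poincar\'e series $1/(1-t)$.

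The module $M=N_{r+1}$ is killed by $\m^2$. The module $N=N_{r+2}$ is not, since $s^{2r+2}\notin s^{r+2}A$. As $P_N=P_M$ and $\e(N)-1=\e(M)$, both inequalities of Theorem \ref{main}(3) are equalities. Adjoining $d$ power series variables gives such examples in dimension $d$.

Note that $N$ satisfies $P_N=\nu(N)(1-rt)P_k$. Hence that formula alone does not characterize minimal multiplicity, in contrast to equality in Theorem \ref{main}(1). Note also that Theorem \ref{app}(2) applies to $R$, while $\m^j\ne0$ whenever $j(r+1)<n$.
\end{ex}

The last example shows that the denominator in Theorem \ref{main}(1) cannot be cleared in general.

\begin{ex}\label{fail}
Let $Q=k[u,v]$ and $S=Q/(u,v)^{12}$. The ring $S$ has type $12$. It is Golod by \cite[5.3.4]{Av}, so
$$
P^S_k=\frac{(1+t)^2}{1-13t^2-12t^3}=\frac{1+t}{(1-4t)(1+3t)}.
$$
Up to a shift, the canonical module $\omega$ of $S$ has the graded $Q$-free resolution $0\to Q(-13)\to Q(-1)^{13}\to Q^{12}$. The minimal presentation $S(-1)^{13}\to S^{12}$ of $\omega$ is therefore injective in degrees at most $11$, and its kernel is the socle of $S(-1)^{13}$. So $\Omega^2\omega$ is a non-zero $k$-vector space, and $\rho_S=\curv_S(k)=4$.

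Let $R=S[z]/(z^2)$, and let $N=R/(z)$, a non-free totally reflexive $R$-module. The ring $R$ is flat over $S$ with Gorenstein Artinian fiber, so it has the same Bass numbers as $S$. Thus $r=12$ and $\rho=\rho_R=4$. Since $P^R_k=P^S_k/(1-t)$, we have
$$
(1-\rho t)P^R_k=\frac{1+t}{(1-t)(1+3t)}=1-t+\cdots.
$$
Hence $P^R_N\preccurlyeq c\,(1-\rho t)P^R_k$ holds for no real number $c$. Moreover $\curv_R(k)=4<r$, so $P^R_N/(1-rt)\preccurlyeq c\,P^R_k$ holds for no $c$ either.
\end{ex}

\end{document}
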